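# Exact limit of coherent rotation in classical spin chains and nanowires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small ferromagnetic particles reverse their magnetization by coherent rotation, larger ones through nonuniform states with a lower energy barrier. We determine exactly where the first mechanism ends for a classical Heisenberg model in a field along the easy axis, without a continuum approximation or an ansatz for the reversal path. For rings of at least five spins, open chains, three-dimensional bars of aspect ratio at least four, and sufficiently long wires of any cross section, the Stoner-Wohlfarth barrier is proved to be the true barrier if and only if the uniform saddle has no second unstable mode. For periodic chains we obtain the corresponding criterion with the full dipolar interaction, under a mild bound on its strength. The condition on the shape is essential: in squares and cubes at high fields, a nonuniform path becomes lower before any instability occurs. We also calculate the barrier just beyond the crossover and, within Langer's theory, the mean first passage time through it.

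PACS: 75.10.Hk, 75.60.Jk

## I. INTRODUCTION

The lifetime of a magnetic bit is set by the lowest pass in the energy landscape between its two states. In a very small particle this pass is the uniform state of Stoner and Wohlfarth [1], and the switching time follows the theory of Néel and Brown [2]. In a long wire it is Braun's soliton-antisoliton nucleus [3]. Both uniform and nonuniform switching have been observed in single particles and wires [4]. The size at which coherent rotation ends matters in practice, because only up to this size does the barrier grow in proportion to the volume.

Hinzke and Nowak [5] simulated both mechanisms in a classical spin chain. They estimated the crossover length by equating the Stoner-Wohlfarth barrier with the barrier of an infinite continuous wire, and they left the influence of the dipolar interaction as an open question.

The crossover is now well understood in the one-dimensional continuum model with local energy. There the Euler-Lagrange equation has a first integral, and the nonuniform saddles branch off from the uniform one at a known length [6–8]. On a lattice, in three dimensions, or with dipolar forces, no such classification is available. Later work has therefore used linear stability analysis, trial functions and numerical minimization [9–11], or has assumed a strongly exchange dominated system [12]. These methods can show that a lower path exists. They cannot show that none exists, since a saddle which is locally the best may be undercut by a distant one.

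In this paper we supply the missing lower bound. We introduce a reaction coordinate along which the Stoner-Wohlfarth energy bounds the energy of every spin configuration from below, right up to the linear instability. This gives the exact crossover for the lattice model of Ref. [5] at all fields and anisotropies, and also for three-dimensional wires and dipolar chains. For cubes, in contrast, we prove that the linear criterion fails at high fields.

The paper is organized as follows. Section II defines the model and provides the tools for upper and lower bounds. Section III contains the results on the barrier and on the mean first passage time. In Sec. IV we summarize them and state their limits.

## II. MODEL AND METHODS

### A. Model

We consider $N$ classical spins of unit length with the Hamiltonian of Ref. [5],

$$E=-J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-d_x\sum_i(S_i^x)^2+d_z\sum_i(S_i^z)^2+\mu_sB\sum_iS_i^x, \tag{1}$$

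where $J,d_x>0$ and $d_z\ge0$. The reduced field is $h=\mu_sB/(2d_x)$, with $0\le h<1$. We abbreviate $m_i=S_i^x$, $s=\sqrt{1-h^2}$ and $t=h/s$.

Angular brackets denote the average over sites. We write $\|f\|=\langle f^2\rangle^{1/2}$, $\|f\|_4=\langle f^4\rangle^{1/4}$, and $\mathcal D(f)=N^{-1}\sum_{\langle ij\rangle}|f_i-f_j|^2$. Dropping a constant, we have

$$E/N=\tfrac J2\,\mathcal D(\mathbf S)-d_x\langle(m-h)^2\rangle+d_z\langle(S^z)^2\rangle. \tag{2}$$

The barrier $\Delta E$ is the infimum, over all continuous paths from $m\equiv1$ to $m\equiv-1$, of the highest energy along the path, measured from the initial state. The initial state has $E=-\Delta E_{\rm cr}$, where

$$\Delta E_{\rm cr}=Nd_x(1-h)^2 .$$

Coherent rotation in the $x$-$y$ plane peaks at $m=h$, where $E=0$. Hence $\Delta E\le\Delta E_{\rm cr}$.

Let $\lambda$ be the lowest nonzero eigenvalue of the lattice Laplacian, so that $\mathcal D(f)\ge\lambda\,{\rm Var}f$. We call the following lattices *elongated*:

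- **(a)** A ring of $L\ge5$ spins, with $\lambda=4\sin^2(\pi/L)$, or an open chain of $L\ge3$ spins, with $\lambda=4\sin^2(\pi/2L)$.
- **(b)** A simple cubic bar of $L\times W\times W'$ spins with free surfaces, where $W'\le W$, $W\ge2$ and $L\ge4W$.
- **(c)** An open wire of $L\ge8$ identical layers, with neighboring layers coupled site by site. A layer is any connected cluster of $n\ge2$ spins whose own lowest nonzero eigenvalue satisfies $\lambda_\perp\ge9n^{2/3}\lambda$.

In cases (b) and (c), $\lambda$ is that of the open chain. Every cross section satisfies (c) once $L$ is large enough.

### B. Upper bounds from rigid rotation

Put $\theta_i=\arccos m_i$. Since $\mathbf S_i\cdot\mathbf S_j\le\cos(\theta_i-\theta_j)$, replacing each spin by $(\cos\theta_i,\sin\theta_i,0)$ never raises the energy. The barrier is therefore that of planar paths, and it does not depend on $d_z$. With $\theta_i=\theta_0+\xi_i$ and $\cos\theta_0=h$, the planar energy is

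$$\frac{E}{Nd_xs^2}=\frac{1+\varepsilon}{\lambda N}\sum_{\langle ij\rangle}4\sin^2\frac{\xi_i-\xi_j}{2}-\big\langle[\sin\xi+t(1-\cos\xi)]^2\big\rangle,\qquad \varepsilon=\frac{J\lambda}{2d_xs^2}-1. \tag{3}$$

Let $v_i$ be a small pattern of angles with $\langle v\rangle=0$. Consider the path which creates $v$, rotates the whole configuration rigidly by $\pi$, and then removes $v$. The first and last stages have $E<0$. During the rotation the energy is a small smooth perturbation of $-Nd_x(\cos\theta-h)^2$, so it has a unique maximum, which lies near $\theta_0$. Consequently

$$\Delta E\le\Delta E_{\rm cr}+\Phi(v),\qquad \Phi(v)=\max_{c\ {\rm small}}E(\xi=c+v). \tag{4}$$

### C. An inequality for elongated lattices

For a real function $u$ on the lattice define

$$X=\langle u^4\rangle^{1/2},\qquad Y=\langle u^2\rangle,\qquad R=Y+2\mathcal D(u)/\lambda. \tag{5}$$

We shall show that on every elongated lattice

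$$R^2-X^2\ge(1-\eta^2)(R-Y)^2 \tag{6}$$

with $\eta=0.99$, and with $\eta=0.85$ on rings with $L\ge12$. In particular $X\le R$, with equality only for constant $u$.

On the continuous circle, $X\le R$ is a known sharp Sobolev inequality [13]. On discrete rings, Frank and Ivanisvili proved a related cubic inequality [14], and like them we separate the mean and the lowest harmonic from the remaining modes. The inequality serves here as a tool, and we claim no priority for its one-dimensional case.

Reflection at a free surface doubles the length and makes that direction periodic. It changes neither the averages, nor $\mathcal D$, nor $\lambda$. We may therefore treat open chains as rings of length $2L$, bars as tori, and wires as periodic along their axis. Directions of width one are omitted.

**A sufficient condition.** Write $u=c+v$ and $v=a+b$, where $c$ is the mean, $a$ is the lowest harmonic along the axis, and $b$ is the rest. Put

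$$p=\|a\|,\qquad q=\|b\|,\qquad r=\|b\|_4,\qquad F=\mathcal D(b)/\lambda-q^2 .$$

The period is at least five, so $\langle a^3\rangle=0$ and $\langle a^4\rangle=\frac32p^4$. Suppose that constants $g,C,\nu$ satisfy

$$gq^2\le F,\qquad r^2\le CF,\qquad \|ab\|\le\nu pq. \tag{7}$$

The choice $\nu^2=2$ is always allowed, because $|a_i|\le\sqrt2\,p$.

We have $R=c^2+Q$ with $Q=3p^2+3q^2+2F$, and $Q\ge R-Y$. Expanding $\langle u^4\rangle$ gives

$$R^2-X^2=4Fc^2-4c\langle v^3\rangle+Q^2-\langle v^4\rangle. \tag{8}$$

Since $\langle v^3\rangle=\langle b\,[3(a^2-p^2)+3ab+b^2]\rangle$ and $v^2=a^2+2ab+b^2$,

$$|\langle v^3\rangle|\le qP_1,\qquad P_1=\tfrac{3}{\sqrt2}p^2+3\nu pq+r^2,$$

$$\|v^2\|\le P_2,\qquad P_2=\sqrt{\tfrac32}\,p^2+2\nu pq+r^2 .$$

The first two terms of Eq. (8) are at least $4gq^2c^2-4|c|qP_1\ge-P_1^2/g$. Thus $R^2-X^2\ge Q^2-P^2$, where $P^2=P_1^2/g+P_2^2$. The triangle inequality in the plane gives

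$$P\le\beta_1p^2+\beta_2pq+\beta_3F,$$

$$\beta_1^2=\frac32+\frac9{2g},\qquad\beta_2^2=\nu^2\Big(4+\frac9g\Big),\qquad\beta_3^2=C^2\Big(1+\frac1g\Big).$$

Using $F\ge gq^2$ once more, we obtain $P\le\eta Q$, and hence Eq. (6), provided that $\beta_1\le3\eta$, $\beta_3\le2\eta$ and

$$4(3\eta-\beta_1)\,[3\eta+g(2\eta-\beta_3)]\ge\beta_2^2. \tag{9}$$

Table I shows that these conditions hold for the constants which we derive next.

TABLE I. Constants in Eqs. (7) and (9). The $\beta$'s are rounded up.

| Lattice | $g$ | $C^2$ | $\nu^2$ | $\eta$ | $\beta_1$ | $\beta_3$ | Left side of (9) | $\beta_2^2$ |
|---|---|---|---|---|---|---|---|---|
| ring, $L=5$ | 1.6 | 0.6 | 3/2 | 0.99 | 2.077 | 0.988 | 16.27 | 14.44 |
| ring, $L\ge6$ | 2 | 3/4 | 2 | 0.99 | 1.937 | 1.061 | 19.86 | 17 |
| ring, $L\ge12$ | 2.7 | 5/9 | 2 | 0.85 | 1.780 | 0.873 | 14.73 | 14.67 |
| bars, wires | 2.8 | 2.4 | 2 | 0.99 | 1.763 | 1.805 | 16.70 | 14.43 |

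**Fourier bound.** Let $\lambda_k$ be the eigenvalue of a Fourier mode contained in $b$, and let $\omega_k=\lambda_k/\lambda-1$. Then $F=\sum_k\omega_k|\hat b_k|^2$, so any $g\le\min\omega_k$ is allowed. The Hausdorff-Young and Hölder inequalities give

$$\|b\|_4^4\le\Big(\sum_k|\hat b_k|^{4/3}\Big)^3\le F^2\sum_k\omega_k^{-2}. \tag{10}$$

**Rings.** With $\phi=\pi/L$ we have $\omega_k=\sin[(k-1)\phi]\sin[(k+1)\phi]/\sin^2\phi$. The minimum is $\omega_2=3-\lambda$. The sum of the reciprocals telescopes:

$$\sum_{k=2}^{L-2}\frac1{\omega_k}=\frac{\tan\phi}{2}\sum_{k=2}^{L-2}\big[\cot(k-1)\phi-\cot(k+1)\phi\big]=\frac{3-\tan^2\phi}{2}.$$

Hence $\sum\omega_k^{-2}\le3/(2g)$, which gives the second and third rows of Table I.

For $L=5$, $b$ is a pure second harmonic. Then $r^4=\frac32q^4$, $F=(3-\lambda)q^2\ge1.6\,q^2$, and $\|ab\|\le\|a\|_4\,r=\sqrt{3/2}\,pq$. This gives the first row.

**Bars.** Let $\rho=\lambda_\perp/\lambda$, where $\lambda_\perp=4\sin^2(\pi/2W)$. With $\psi=\pi/(8W)\le\pi/16$,

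$$\rho\ge\frac{\sin^24\psi}{\sin^2\psi}=16\cos^2\psi\,\cos^22\psi>13 .$$

Also $\lambda<0.2$, so we may take $g=2.8$. By the ring calculation, the modes which are uniform over the cross section contribute at most $3/(2g)<0.54$ to $\sum\omega_k^{-2}$.

For the other modes we use $\sin^2(\pi k/M)\ge(4k^2/\pi^2)\sin^2(\pi/M)$, valid for $|k|\le M/2$. Comparison with an integral shows that, for $Z\ge12$,

$$\sum_{k\in\mathbb Z}\Big(\frac{4k^2}{\pi^2}+Z\Big)^{-2}\le Z^{-2}+\frac{\pi^2}{4}Z^{-3/2}\le2.76\,Z^{-3/2}. \tag{11}$$

At most $8j$ transverse wave vectors have $\max(|k_2|,|k_3|)=j$. For each of them $\omega_k\ge4k_1^2/\pi^2+12\max(1,4j^2/\pi^2)$. Their total contribution is therefore at most

$$2.76\cdot12^{-3/2}\big[8+\pi^3(\pi^2/6-1)\big]<1.86 .$$

Thus $C^2=2.4$ is allowed.

**Wires.** Now $\rho-1\ge8n^{2/3}>12$, and again $g=2.8$. Split $b=b_\parallel+b_\perp$, where $b_\parallel$ is the average over a layer. Correspondingly $F=F_\parallel+F_\perp$. As for bars, $\|b_\parallel\|_4^4\le0.54F_\parallel^2$.

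Let $b^{(j)}$ be the restriction of $b_\perp$ to the $j$th of the $n$ lines parallel to the axis, and let

$$F_j=\sum_k(\lambda_k/\lambda+\rho-1)\,|\hat b_k^{(j)}|^2 ,$$

where $k$ runs over all axial modes. The gap of the layer gives $n^{-1}\sum_jF_j\le F_\perp$. Applying Eqs. (10) and (11) on each line, we find

$$\|b_\perp\|_4^4\le2.76\,(\rho-1)^{-3/2}\,n^{-1}\sum_jF_j^2\le2.76\,n(\rho-1)^{-3/2}F_\perp^2\le0.13F_\perp^2 .$$

The triangle and Cauchy-Schwarz inequalities give $r^2\le(\sqrt{0.54}+\sqrt{0.13})F$, so $C^2=2.4$ is again allowed. This completes the proof of Eq. (6).

## III. RESULTS

### A. Coherent Rotation

**Result 1.** *On every elongated lattice, $\Delta E=\Delta E_{\rm cr}$ if and only if*

$$J\lambda\ge2d_x(1-h^2). \tag{12}$$

*In that case every optimal path passes through a uniform state with $m=h$.*

Equation (12) says that $\varepsilon\ge0$. If $\varepsilon<0$, take $v$ to be a small lowest eigenmode $a$. Equation (3) gives $\Phi(a)=Nd_xs^2\varepsilon\langle a^2\rangle+O(\|a\|^3)<0$, and Eq. (4) yields $\Delta E<\Delta E_{\rm cr}$.

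For the converse, first let $h>0$. The central step is to assign to each spin the number

$$u_i=|\hat{\mathbf x}-h\mathbf S_i|=\sqrt{1+h^2-2hm_i}\,.$$

It has two properties:

$$|u_i-u_j|\le h\,|\mathbf S_i-\mathbf S_j|,\qquad m_i-h=\frac{s^2-u_i^2}{2h}.$$

The first is the triangle inequality, and it gives $\mathcal D(\mathbf S)\ge\mathcal D(u)/h^2$. It loses nothing to first order for planar fluctuations about $m=h$, which is why the final bound is sharp. The second turns the anisotropy and Zeeman energies into a quartic polynomial in $u$.

With $X,Y,R$ from Eq. (5), we take as reaction coordinate

$$m_*=h+\frac{s^2-X}{2h}.$$

For uniform states $m_*=m$. In general,

$$\langle(m-h)^2\rangle=(m_*-h)^2+\frac{s^2}{2h^2}(X-Y).$$

Inserting these relations and $\mathcal D(u)=\lambda(R-Y)/2$ into Eq. (2), we obtain for every configuration

$$\frac EN\ge-d_x(m_*-h)^2+\frac{d_xs^2}{2h^2}\big[(R-X)+\varepsilon(R-Y)\big]. \tag{13}$$

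For $\varepsilon\ge0$ the bracket is nonnegative by Eq. (6). The Stoner-Wohlfarth energy is therefore the exact minimum of $E$ at each value of $m_*$.

Along any reversal path $m_*$ runs continuously from $1$ to $-1$. The path must cross the surface $m_*=h$, on which $E\ge0$. Hence $\Delta E\ge\Delta E_{\rm cr}$. If $E=0$ on this surface, then $u$ is constant, so $m\equiv h$. Equation (2) then requires $\mathcal D(\mathbf S)=0$ and $d_z(S^z)^2=0$.

For $h=0$ we take $m_*=\langle m\rangle$. On the surface $m_*=0$,

$$E/N\ge\tfrac J2\big[\mathcal D(S^y)+\mathcal D(S^z)\big]+\tfrac J2\mathcal D(m)-d_x{\rm Var}\,m\ge0 .$$

If $E=0$, then $S^y$ and $S^z$ are uniform and $m$ is a multiple of a lowest eigenmode. So $m_i^2$ is constant while $\langle m^4\rangle=\frac32\langle m^2\rangle^2$, which forces $m\equiv0$. This proves Result 1.

For the ring of Ref. [5], coherent rotation is thus optimal precisely for $L\le L_c$, where

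$$L_c=\frac{\pi}{\arcsin\sqrt{d_x(1-h^2)/(2J)}}. \tag{14}$$

For open chains, bars and wires the limit is $L_c/2$. For $d_x\ll J$, Eq. (14) reduces to the known continuum length [6,9].

Table II compares Eq. (14) with the estimate from equal barriers, which is 18% to 28% too large at these fields. The Monte Carlo points of Ref. [5] mark where a correlation function has fallen to one half. They measure a well developed nonuniformity rather than its onset, so they need not lie on Eq. (14).

TABLE II. Crossover length of the ring for $d_x=0.1J$.

| $h$ | 0 | 0.5 | 0.75 | 0.95 |
|---|---|---|---|---|
| Eq. (14) | 13.93 | 16.12 | 21.16 | 44.96 |
| Estimate of Ref. [5] | 17.89 | 19.06 | 25.19 | 53.88 |

### B. Dipolar Interaction

Let a straight chain along $x$ have period $L$, and add to Eq. (1) the full dipolar energy per period,

$$E_{\rm d}=w\sum_{i=1}^L\sum_{l=1}^\infty\frac{\mathbf S_i\cdot\mathbf S_{i+l}-3m_im_{i+l}}{l^3},\qquad w>0 .$$

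The local approximation replaces $d_x$ by $d=d_x+3\zeta(3)w$. In this subsection we accordingly set $h=\mu_sB/(2d)<1$ and $\Delta E_{\rm cr}=Ld(1-h)^2$. Writing each product in terms of squared differences, we find, up to a constant,

$$\frac EL=\frac12\sum_k(J\lambda_k-G_k)|\hat{\mathbf S}_k|^2+\frac32\sum_kG_k|\hat m_k|^2-d\langle(m-h)^2\rangle+d_z\langle(S^z)^2\rangle, \tag{15}$$

where $G_k=4w\sum_ll^{-3}\sin^2(\pi lk/L)$. We write $G=G_1$.

**Result 2.** *Let $L\ge12$ and $13G\le J\lambda$. Then $\Delta E=\Delta E_{\rm cr}$ if and only if*

$$J\lambda+(2-3h^2)\,G\ge2d(1-h^2). \tag{16}$$

For large $L$, $G\simeq w\lambda[\ln(L/2\pi)+3/2]$. The hypothesis therefore holds roughly when $w\ln L\le J/13$. This is a mild condition for atomic chains, where exchange far exceeds the dipolar coupling.

The second variation of Eq. (15) along a lowest planar mode at $m=h$ is proportional to $J\lambda-G+3Gs^2-2ds^2$. If Eq. (16) fails, this is negative, and the path of Sec. II B lowers the barrier.

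For the converse, insert $l^{-3}=\frac12\int_0^\infty x^2e^{-lx}dx$ into $G_k$ and sum the geometric series:

$$G_k=\frac w2\int_0^\infty x^2\coth\frac x2\;\frac{\lambda_k}{\lambda_k+4\sinh^2(x/2)}\,dx .$$

As a function of $\lambda_k$, $G_k$ increases while $G_k/\lambda_k$ decreases. Hence $G\le G_k\le G\lambda_k/\lambda$ for $k\ne0$. Define

$$J'=J-G/\lambda,\qquad d_1=\frac{J'\lambda}{2s^2},\qquad d_2=\frac{3G}{2}.$$

Equation (16) reads $d\le d_1+d_2$, and the hypothesis gives $d_2\le d_1/4$. Equation (15) now implies

$$\frac EL\ge\Big[\frac{J'}2\mathcal D(\mathbf S)-d_1\langle(m-h)^2\rangle\Big]-d_2\big(\langle m\rangle-h\big)^2 .$$

The bracket is the energy of Sec. III A at $\varepsilon=0$. For $h=0$ the right side is therefore nonnegative on the surface $\langle m\rangle=0$.

For $h>0$ we use the surface $m_*=h$. There $X=s^2$ and $\langle m\rangle-h=(X-Y)/(2h)$, so Eq. (13) gives

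$$\frac{4h^2E}{Ld_1}\ge2X(R-X)-\frac14(X-Y)^2. \tag{17}$$

Note that $0\le Y\le X\le R$. If $R\ge9X/8$, the first term is at least $X^2/4$. Otherwise $2X>\frac{16}{17}(R+X)$, and Eq. (6) with $\eta=0.85$ shows that the first term is at least $0.26\,(R-Y)^2$. In both cases $E\ge0$ on the separating surface, which proves Result 2.

Within this range, the dipolar interaction opens no lower reversal path before the linear instability. Compared with the local approximation, it extends the coherent regime for $h^2<2/3$ and shortens it for $h^2>2/3$.

### C. Crossover

We return to Eq. (1) and expand Eq. (3) with $\xi=c+a+b$. Here $a$ lies in the lowest eigenspace, on which we assume $\langle a^3\rangle=0$, and $c$ and $b$ are of order $\|a\|^2$. Up to terms of order $\|a\|^5$ and $\varepsilon\|a\|^4$,

$$\frac{E}{Nd_xs^2}=\varepsilon\langle a^2\rangle-c^2+F-3t\langle a^2(c+b)\rangle+\Big(\frac13-\frac{t^2}4\Big)\langle a^4\rangle-\frac1{12\lambda N}\sum_{\langle ij\rangle}(a_i-a_j)^4 .$$

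Maximizing over $c$ and minimizing over $b$ leaves $\varepsilon\langle a^2\rangle+\Phi_4$, with

$$\Phi_4=\frac94t^2\Big[\langle a^2\rangle^2-\sum_k\frac{|(a^2)_k|^2}{\omega_k}\Big]+\Big(\frac13-\frac{t^2}4\Big)\langle a^4\rangle-\frac1{12\lambda N}\sum_{\langle ij\rangle}(a_i-a_j)^4. \tag{18}$$

The $(a^2)_k$ are the components of $a^2$ along the normalized higher modes.

On an elongated lattice $a$ is a cosine of amplitude $A$. Then $\langle a^2\rangle=A^2/2$ and $\langle a^4\rangle=3A^4/8$. The second harmonic of $a^2$ has squared norm $A^4/8$, and the last sum equals $\frac38N\lambda^2A^4$. Hence $\Phi_4=KA^4$, with

$$K=\frac1{32}\Big[4-\lambda+\frac{h^2}{1-h^2}\Big(15-\frac9{3-\lambda}\Big)\Big]>0. \tag{19}$$

**Result 3.** *On a given elongated lattice, at fixed $d_x$ and $h$, the barrier for $\varepsilon\to0^-$ is*

$$\Delta E=\Delta E_{\rm cr}\Big[1-\frac{1+h}{1-h}\,\frac{\varepsilon^2}{16K}+o(\varepsilon^2)\Big]. \tag{20}$$

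We first show that Eq. (4) becomes an equality after minimizing over $v$. Choose a small box $|c|\le\delta_1$, $\|v\|\le2\delta_2$ around $\xi=0$, with $\delta_2\ll\delta_1$. In this box the surface $m_*=h$ is a graph $c=c_0(v)$. Also, $E$ is strictly concave in $c$, with its maximum at $c=c_1(v)$. Neither graph depends on $J$.

Deform the surface inside the box to $c=c_0+\chi(v)(c_1-c_0)$. Here $0\le\chi\le1$ is continuous, equal to one for $\|v\|\le\delta_2$ and to zero for $\|v\|=2\delta_2$. The new surface still separates the initial and final states. By concavity, the deformation does not lower the energy.

On the part with $\|v\|<\delta_2$ inside the box, $E=\Phi(v)$. On the remaining compact part, the proof of Result 1 shows that $E$ has a positive lower bound at $\varepsilon=0$. It therefore stays positive for small $|\varepsilon|$. Together with Eq. (4), this gives

$$\Delta E=\Delta E_{\rm cr}+\min_{\|v\|\le\delta_2}\Phi(v).$$

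Near $v=0$, $\Phi$ is strictly convex in $b$. Eliminating $b$ leaves

$$Nd_xs^2\big[\varepsilon A^2/2+KA^4+O(|A|^5+|\varepsilon|A^4)\big],$$

whose minimum yields Eq. (20).

The barrier thus leaves the Stoner-Wohlfarth line tangentially. The kink implied by equating two asymptotic barriers does not exist.

### D. Compact Particles

**Result 4.** *Consider a square or a cube with free surfaces and $W\ge3$ spins per edge. Let $h^2>1/2$ for the square, or $h^2>5/14$ for the cube. Then $\Delta E<\Delta E_{\rm cr}$ throughout an interval $0\le\varepsilon<\varepsilon_0$, although Eq. (12) holds there.*

In $D$ dimensions the lowest eigenvalue is $D$-fold degenerate. Choose a mode directed towards a corner,

$$a=A\sum_{\mu=1}^D\cos\frac{\pi(j_\mu-1/2)}{W}.$$

Each direction contributes $KA^4$ to Eq. (18). Each pair of directions adds $A^4/2$ to $\langle a^2\rangle^2$ and $3A^4/2$ to $\langle a^4\rangle$. It also adds a mixed harmonic of $a^2$ with squared norm $A^4$ and $\omega_k=1$. Since $K\le(1+3t^2)/8$,

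$$\frac{\Phi_4}{A^4}=DK+\frac{D(D-1)}4(1-3t^2)\le\begin{cases}\frac34(1-t^2),&D=2,\\[2pt]\frac38(5-9t^2),&D=3.\end{cases} \tag{21}$$

This is negative for the stated fields. Hence $\Phi(v)<0$ for some small $v$ at $\varepsilon=0$, and by continuity also for small positive $\varepsilon$. Equation (4) proves the claim.

For these particles a linear stability analysis overestimates the size up to which the Stoner-Wohlfarth barrier is correct.

The same argument shows that $L\ge5$ is optimal for rings in Result 1. For $L=4$ and $a=A(1,0,-1,0)$, Eq. (18) gives $\Phi_4=(1-t^2)A^4/8$, which is negative for $h^2>1/2$. For $L=3$, the cubic term $-t\langle a^3\rangle$ in Eq. (3) can be made negative at every $h>0$.

### E. Mean First Passage Time

Finally we consider the ring with $d_z>0$ under stochastic Landau-Lifshitz-Gilbert dynamics, with damping $\alpha$ and gyromagnetic ratio $\gamma$. We identify the mean first passage time $\tau$ with the inverse escape rate. The formulae below are leading-order asymptotics for $T\to0$ within Langer's theory [15]. Unlike Results 1–4, they are not claimed as theorems.

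For $\varepsilon>0$, Result 1 shows that the only saddles which matter are $\mathbf S=(h,\pm s,0)$. The Hessian eigenvalues there are $J\lambda_k-2d_xs^2$ and $J\lambda_k+2d_z$. In the initial state they are $J\lambda_k+2d_x(1-h)$ and $J\lambda_k+2d_x(1-h)+2d_z$.

The modes with $k=0$ give the macrospin prefactor quoted in Ref. [5],

$$\tau^*_{\rm cr}=\frac{\pi(1+\alpha^2)\mu_s}{\gamma\,\Omega}\sqrt{\frac{d_z(1+h)}{d_x(1-h)+d_z}},$$

$$\Omega=\alpha(d_xs^2-d_z)+\sqrt{\alpha^2(d_xs^2+d_z)^2+4d_xd_zs^2}.$$

The other modes multiply it by a spin-wave factor $\Pi$, as discussed for zero field in Ref. [12]. We use the identity

$$U(x)\equiv\prod_{k=1}^{L-1}\Big(\lambda_k+\frac xJ\Big)^{1/2}=\frac{\sinh L\kappa}{\sinh\kappa},\qquad x=4J\sinh^2\kappa,$$

where $\kappa$ is imaginary for $x<0$. Then

$$\Pi=\frac{U(-2d_xs^2)\;U(2d_z)}{U\big(2d_x(1-h)\big)\;U\big(2d_x(1-h)+2d_z\big)}. \tag{22}$$

For $L=16$, $h=0.75$, $d_x=0.1J$ and $d_z=J$, this gives $\Pi\approx0.16$. Hinzke and Nowak indeed found times below the macrospin prediction at these parameters, with an unchanged slope [5].

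At the crossover $\Pi$ vanishes linearly in $\varepsilon$, an anomaly known from scalar field theories [16]. Following Berglund and Gentz [17], we remove it by keeping the quartic energy of the two soft modes. Their amplitude is of order $T^{1/4}$, and it changes only by order $T^{1/2}$ during a crossing. It can therefore be held fixed, and the dynamical factor $\Omega$ is unchanged to leading order.

With $\sigma=Ld_xs^2/k_BT$, the Gaussian weight $1/(\sigma\varepsilon)$ of the soft modes is replaced by

$$\int_0^\infty A\,e^{-\sigma(\varepsilon A^2/2+KA^4)}dA=\frac14\sqrt{\frac{\pi}{\sigma K}}\;e^{y^2}\,{\rm erfc}\,y,\qquad y=\frac\varepsilon4\sqrt{\frac\sigma K}.$$

The result is

$$\tau\simeq\tau^*_{\rm cr}\,\frac{\Pi}{\sqrt\pi\,y\,e^{y^2}{\rm erfc}\,y}\,\exp\frac{\Delta E_{\rm cr}}{k_BT}. \tag{23}$$

This contains no adjustable parameter. It covers the whole coherent regime, where $y\to\infty$, and the crossover window, where $y$ is of order one and has either sign. The ratio $\Pi/y$ remains finite and positive at $\varepsilon=0$, where the prefactor is proportional to $\sqrt T$.

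## IV. CONCLUSIONS

We have determined exactly when coherent rotation is the optimal reversal path of a classical spin chain in a longitudinal field. Equation (14) replaces the estimated crossover line of Ref. [5]. The same criterion holds for three-dimensional bars and long wires, and Eq. (16) extends it to periodic chains with dipolar interaction. The lower bounds apply to all spin configurations, so they exclude every competing path. In these systems the linear stability criterion is therefore exact. In squares and cubes at high fields it is provably wrong.

Some questions remain open. The aspect ratio four is sufficient but presumably not optimal, and we have not located the true crossover of the cube. We have not calculated the lattice barrier far beyond the crossover, nor treated multidroplet nucleation. The dipolar result concerns a single periodic row of spins, so it does not decide when curling sets in for a wire of finite diameter [11].
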